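\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}[section]
\newtheorem{pro}[thm]{Problem}
\numberwithin{equation}{section}

\title{On directed $2$-factors under Woodall's condition:\\
a short proof of a theorem of Chiba and Yamashita}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chiba and Yamashita proved that a digraph on $n\ge 12k+3$ vertices satisfying Woodall's degree condition can be partitioned into exactly $k$ directed cycles of length at least $3$. We give a short, self-contained proof with the same bound on $n$. Disjoint short cycles are chosen greedily, and a count around one vertex shows that there are enough of them. They are then turned into the required partition by means of two lemmas on inserting paths and one chord of a cycle.
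\end{abstract}

\section{Introduction}

Digraphs in this paper are finite and have no loops or parallel arcs; two opposite arcs are allowed. We write $u\to v$ if $(u,v)$ is an arc, and $d^+(v)$ and $d^-(v)$ for the out-degree and in-degree of $v$. A \emph{directed $2$-factor} is a union of disjoint directed cycles covering all vertices.

Ore \cite{Ore} showed that a graph on $n\ge3$ vertices has a Hamilton cycle if any two non-adjacent vertices have degree sum at least $n$. Under the same condition one can prescribe the number of cycles in a $2$-factor.

\begin{Thm}[Brandt, Chen, Faudree, Gould and Lesniak \cite{BCFGL}]
For $k\ge1$, every graph on $n\ge4k$ vertices that satisfies Ore's condition has a $2$-factor consisting of $k$ cycles.
\end{Thm}

Ore's theorem also extends to digraphs. Call a digraph on $n$ vertices a \emph{Woodall digraph} if
\begin{equation}\label{W}
d^+(u)+d^-(v)\ge n\qquad\text{whenever $u\ne v$ and $u\not\to v$.}
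\end{equation}

\begin{Thm}[Woodall \cite{Woodall}]\label{Woodall}
Every Woodall digraph with at least two vertices has a directed Hamilton cycle.
\end{Thm}

Chiba and Yamashita combined these two extensions. Our purpose is to give a simpler proof of their theorem.

\begin{thm}[Chiba and Yamashita \cite{CY}]\label{main}
For $k\ge1$, every Woodall digraph on $n\ge12k+3$ vertices has a directed $2$-factor consisting of exactly $k$ cycles, each of length at least $3$.
\end{thm}

The only earlier proof we know is the one in \cite{CY}. Later results of Wang and Yan \cite{WY} and of Molla and Treglown \cite{MT} prescribe the cycle lengths as well, but do not imply Theorem~\ref{main}. They require all in- and out-degrees to be at least $(3n-3)/4$ and $(n+k)/2+\eta n$, respectively, the latter for fixed $\eta>0$ and large $n$.

Section~\ref{sec:bip} recalls the bipartite form of Theorem~\ref{main}. The proof occupies Sections~\ref{sec:main}--\ref{sec:part}. It uses none of the results above, not even Theorem~\ref{Woodall}.

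\section{Perfect matchings and $2$-factors in bipartite graphs}\label{sec:bip}

The proof in \cite{CY} works with the following equivalent statement, whose case $k=1$ goes back to Las Vergnas \cite{LV}.

\begin{thm}[Chiba and Yamashita \cite{CY}]\label{bip}
Let $k\ge1$ and $n\ge12k+3$. Let $G$ be a bipartite graph with two parts of size $n$, in which non-adjacent vertices from different parts always have degree sum at least $n+2$. Then each perfect matching of $G$ extends to a $2$-factor consisting of exactly $k$ cycles, each of length at least $6$.
\end{thm}

To deduce this from Theorem~\ref{main}, write the matching as $\{x_1y_1,\dots,x_ny_n\}$, with all $x_i$ in one part. For $i\ne j$, put $i\to j$ when $x_iy_j\in E(G)$. Then $d^+(i)=d_G(x_i)-1$ and $d^-(j)=d_G(y_j)-1$, so we obtain a Woodall digraph. Its directed cycles of length $\ell$ correspond to alternating cycles of length $2\ell$ in $G$. From here on we deal only with digraphs.

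\section{Proof of Theorem~\ref{main}}\label{sec:main}

In the rest of the paper, paths are directed, and \textbf{a cycle always means a directed cycle of length at least $3$}. A \emph{partition} of $D$ into cycles is a spanning subdigraph that is a union of disjoint cycles. As in \cite{CY}, we first find disjoint cycles and then pass to a partition.

\begin{thm}\label{pack}
For $k\ge1$, every Woodall digraph on $n\ge12k+3$ vertices contains $k+1$ disjoint cycles of length $3$ or $4$.
\end{thm}

\begin{thm}\label{part}
For $k\ge1$, every Woodall digraph on $n>4(k+1)$ vertices that contains $k+1$ disjoint cycles has a partition into exactly $k$ cycles.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $12k+3>4(k+1)$, we may apply Theorem~\ref{pack} and then Theorem~\ref{part}.
\end{proof}

These two statements correspond to Theorems~4 and~5 of \cite{CY}. The simplification is in their proofs, and comes from three changes.
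\begin{itemize}
\item For Theorem~\ref{pack}, we choose the cycles greedily and examine the neighborhood of one remaining vertex. This removes the extremal family of paths in \cite{CY} and the three claims about it.
\item For Theorem~\ref{part}, the degree counting is done once, in Lemma~\ref{fit}. We let the number of cycles grow while covering vertices, so that at most two vertices are left over. Lemma~\ref{theta} serves both to absorb these and to merge two cycles.
\item In the last step, a chord splits one cycle into a shorter cycle and a path. This replaces the analysis of three cycles that ends the proof in \cite{CY}.
\end{itemize}
Ideas retained from \cite{CY} are credited where they occur.

We use the following notation. The order of a digraph $F$ is $|F|$. The numbers of out- and in-neighbors of $v$ in $V(F)$, with respect to the arcs of the whole digraph $D$, are $d_F^+(v)$ and $d_F^-(v)$. We put $d_F(v)=d_F^+(v)+d_F^-(v)$ and $d(v)=d_D(v)$. Deleting $V(F)$ from $D$ gives $D-F$. On a path or cycle $C$, the successor and predecessor of $v$ are $v^+$ and $v^-$, and $C[x,y]$ is the subpath from $x$ to $y$, a single vertex if $x=y$. For disjoint paths $P$ and $Q$, we write $PQ$ for the concatenation of their vertex sequences. We say that $PQ$ \emph{is a cycle} if it lists the vertices of a cycle in order.

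\section{Proof of Theorem~\ref{pack}}\label{sec:pack}

We need one easy fact, the digraph form of \cite[Lemma~2]{CY}. As in that paper, and as is usual in work on the Caccetta--H\"aggkvist conjecture, it will be applied inside a neighborhood.

\begin{lem}\label{half}
A nonempty digraph $G$ without $3$-cycles has a vertex of out-degree at most $|G|/2$ and a vertex of in-degree at most $|G|/2$.
\end{lem}

\begin{proof}
Suppose all out-degrees exceed $|G|/2$. By averaging, some vertex $u$ has in-degree greater than $|G|/2$. Take $u'$ with $u\to u'$. Some out-neighbor of $u'$ is an in-neighbor of $u$, which gives a $3$-cycle. For in-degrees, reverse all arcs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pack}]
In the given digraph $D$, take a maximal family of disjoint $3$-cycles, and then a maximal family of disjoint $4$-cycles on the remaining vertices. Let these families have $a$ and $b$ members. They cover $s=3a+4b$ vertices, and the digraph $H$ induced by the other vertices has no cycle of length $3$ or $4$. Suppose that $a+b\le k$. Then $n\ge12(a+b)+3$, and hence $|H|\ge2s+3$.

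\begin{claim}\label{high}
Some vertex $v$ of $H$ has $d_H(v)\ge2s+3$.
\end{claim}

\begin{proof}
If $H$ has two non-adjacent vertices, then by \eqref{W} one of them, say $v$, has $d(v)\ge n$. For a vertex $c$ of a chosen $4$-cycle $C$, we cannot have both $v\to c$ and $c^+\to v$, since the family of $3$-cycles is maximal. Hence $d_C(v)\le4$, and
\[
d_H(v)\ge n-6a-4b\ge 6a+8b+3=2s+3.
\]
Now let every two vertices of $H$ be adjacent. If $H$ has two opposite arcs, an end $v$ of them has $d_H(v)\ge|H|\ge2s+3$. Otherwise $H$ is a tournament without $3$-cycles, so it is transitive. Its sink $p$ and source $q$ then satisfy $d^+(p)+d^-(q)\le2s<n$, contrary to \eqref{W}.
\end{proof}

Divide $V(H)\setminus\{v\}$ into four sets: $X$ consists of the vertices that are only out-neighbors of $v$, $Y$ of those that are only in-neighbors, $Z$ of those that are both, and $W$ of those that are neither. Thus $d_H(v)=|X|+|Y|+2|Z|$.

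If $X\ne\emptyset$, use Lemma~\ref{half} to choose $x\in X$ with at most $|X|/2$ out-neighbors in $X$. If $X=\emptyset$, take $x\in Z$, and if $Z$ is empty too, take $x=v$. In the same way choose $y$ from $Y$, $Z$ or $\{v\}$, with at most $|Y|/2$ in-neighbors in $Y$. Since $d_H(v)\ge3$, the two choices can coincide only if $X=Y=\emptyset$, and then $|Z|\ge2$. So we may take $x\ne y$.

The vertex $x$ has no out-neighbor in $Y\cup Z$. Indeed, if $x\ne v$, such a neighbor would form a $3$-cycle with $v$ and $x$, and if $x=v$, then $x$ has no out-neighbor in $H$ at all. Symmetrically, $y$ has no in-neighbor in $X\cup Z$, and none in $H$ if $y=v$. In particular, $x\not\to y$. Also, no $w\in W$ satisfies $x\to w\to y$, for then $x,y\ne v$ and $vxwy$ would be a $4$-cycle.

The vertices outside $H$ contribute at most $2s$ to $d^+(x)+d^-(y)$, and $v$ contributes at most $2$. As $n=s+1+|X|+|Y|+|Z|+|W|$, Claim~\ref{high} gives
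\[
d^+(x)+d^-(y)\le 2s+2+\frac{|X|}2+\frac{|Y|}2+|W|
=n+s+1-\frac{d_H(v)}2<n.
\]
This contradicts \eqref{W}.
\end{proof}

\section{Proof of Theorem~\ref{part}}\label{sec:part}

Throughout this section $D$ is a Woodall digraph on $n$ vertices. Let $F$ be a union of disjoint paths and cycles in $D$, and let $x,y$ be vertices outside $F$, possibly equal. The pair $(x,y)$ \emph{fits} $F$ if some arc $(c,c^+)$ of $F$ satisfies $c\to x$ and $y\to c^+$. In that case any path from $x$ to $y$ in $D-F$ can be \emph{inserted} between $c$ and $c^+$.

The first lemma rests on the standard count for insertions; compare \cite{BT} and \cite[Lemma~3]{CY}.

\begin{lem}\label{fit}
Let $F$ be a disjoint union of cycles and at most one path, and let $H=D-F$.
\begin{enumerate}
\item[\upshape(1)] Suppose $F$ consists of cycles only. If $x,y\in V(H)$ are distinct, $y\not\to x$, and $(x,y)$ does not fit $F$, then at least two vertices $z\in V(H)$ satisfy $y\to z\to x$.
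\item[\upshape(2)] Suppose $V(H)$ is the disjoint union of $X_1$ and $X_2$. For $i=1,2$, let $x_i,y_i\in X_i$ be such that $X_{3-i}$ contains no in-neighbor of $x_i$ and no out-neighbor of $y_i$. Then $(x_1,y_1)$ or $(x_2,y_2)$ fits $F$.
\end{enumerate}
\end{lem}

\begin{proof}
If $(x,y)$ does not fit $F$, then for each arc $(c,c^+)$ of $F$ at most one of $c\to x$ and $y\to c^+$ holds. Hence $d_F^-(x)+d_F^+(y)$ is at most $|F|$ if $F$ consists of cycles, and at most $(|F|-1)+2=|F|+1$ if one component is a path.

In (1), it follows from \eqref{W} that $d_H^+(y)+d_H^-(x)\ge|H|$. Both neighborhoods avoid $x$ and $y$, so they share at least two vertices.

In (2), we have $y_1\not\to x_2$ and $y_2\not\to x_1$. If neither pair fits, then
\[
2n\le\sum_{i=1}^2\bigl(d^-(x_i)+d^+(y_i)\bigr)
\le\sum_{i=1}^2\bigl(|F|+1+2(|X_i|-1)\bigr)=2n-2,
\]
which is impossible.
\end{proof}

Taking $F$ empty in (1), we see that
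\begin{equation}\label{two}
\text{if $x\ne y$ and $y\not\to x$, then $y\to z\to x$ for some $z$.}
\end{equation}
In particular, $D$ is strongly connected.

The next lemma says that two cycles meeting in a path may be counted as one. It is a symmetric form of an argument in the proof of \cite[Lemma~4]{CY}. Here the common path may be a single vertex, and one extremal choice suffices.

\begin{lem}\label{theta}
Let $F$ be a union of $m\ge0$ disjoint cycles. Suppose that $D-F$ is spanned by three disjoint paths $R,Q_1,Q_2$, where $Q_1$ and $Q_2$ may be empty but $R$ is not, such that both $RQ_1$ and $RQ_2$ are cycles. Then $D$ has a partition into $m+1$ cycles.
\end{lem}

\begin{proof}
Choose such paths with $R$ as long as possible. If some $Q_i$ is empty, add the cycle $RQ_{3-i}$ to $F$. Otherwise let $Q_i$ run from $x_i$ to $y_i$.

Let $z\in V(Q_2)$. If $z\to x_1$, we can move $Q_2[x_2,z]$ from $Q_2$ to the end of $R$. If $y_1\to z$, we can move $Q_2[z,y_2]$ to the beginning of $R$. Either move leaves the cycle $RQ_2$ unchanged and turns $RQ_1$ into a longer cycle, contrary to the choice of $R$. So $Q_2$ contains no in-neighbor of $x_1$ and no out-neighbor of $y_1$. The same holds with the indices exchanged.

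By Lemma~\ref{fit}(2), one of the pairs, say $(x_1,y_1)$, fits $F\cup R$. Hence $Q_1$ can be inserted into a cycle of $F$ or into the cycle $RQ_2$. This gives the partition.
\end{proof}

We now cover all vertices. The idea of joining the leftover vertices to a cycle to form a path is taken from \cite[Lemma~5]{CY}.

\begin{lem}\label{cover}
If $k\ge1$ and $D$ contains $k+1$ disjoint cycles, then $D$ has a partition into at least $k$ cycles.
\end{lem}

\begin{proof}
Among all unions of at least $k+1$ disjoint cycles, let $F$ have the most vertices. We may assume that $H=D-F$ is nonempty. Then $H$ has no cycle, and no path of $H$ can be inserted into $F$.

Every arc $x\to y$ of $H$ has its opposite, since otherwise Lemma~\ref{fit}(1) gives a $3$-cycle in $H$. There is no path $xvy$ in $H$, since then $y\not\to x$ and Lemma~\ref{fit}(1) gives a $4$-cycle $xvyz$ in $H$. Finally, $H$ is connected, since otherwise Lemma~\ref{fit}(2) with $x_i=y_i$ gives a vertex that can be inserted. Thus $H$ is a single vertex or two vertices joined in both directions.

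As $D$ is strongly connected, $H$ has a spanning path whose last vertex has an out-neighbor $w$ on a cycle $B$ of $F$. Append $B[w,w^-]$ to this path. We obtain a path $P$, say from $x$ to $y$, that covers exactly the vertices outside $F'=F-B$. Note that $F'$ has at least $k$ cycles and $|P|\ge4$.

If $y\to x$ or $(x,y)$ fits $F'$, we are done. Otherwise Lemma~\ref{fit}(1) gives distinct inner vertices $z,z'$ of $P$, in this order, with $y\to z$ and $z'\to x$. Put $R=P[z,z']$, and let $Q_1$ and $Q_2$ be the parts of $P$ before and after $R$. Both are nonempty and $|R|\ge2$, so $RQ_1$ and $RQ_2$ are cycles. Now apply Lemma~\ref{theta} to $F'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{part}]
By Lemma~\ref{cover}, $D$ has a partition $F$ into $m\ge k$ cycles. Choose it with $m$ as small as possible, and suppose that $m\ge k+1$.

\begin{claim}\label{nofit}
If $x,y$ lie on a cycle $A$ of $F$, then $(x,y)$ does not fit $F-A$.
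\end{claim}

\begin{proof}
Suppose $c\to x$ and $y\to c^+$, where $c$ lies on another cycle $B$ of $F$. Let $R=A[x,y]$, let $Q_1$ be the rest of $A$, and let $Q_2=B[c^+,c]$. Both $RQ_1$ and $RQ_2$ are cycles. So Lemma~\ref{theta}, applied to $F-A-B$, gives a partition into $m-1$ cycles, contrary to the choice of $m$.
\end{proof}

The next statement is also a step of the original proof \cite[Claim~5.2]{CY}.

\begin{claim}\label{oneway}
No two cycles $A,B$ of $F$ are joined by arcs in both directions.
\end{claim}

\begin{proof}
Suppose $a\to b$ and $q\to p$, where $a,p\in V(A)$ and $b,q\in V(B)$. By Claim~\ref{nofit}, no pair of vertices of $B$ fits $A$. Hence $B$ contains no in-neighbor of $a^+$ and no out-neighbor of $p^-$. Likewise, $A$ contains no in-neighbor of $q^+$ and no out-neighbor of $b^-$. By Lemma~\ref{fit}(2), $(a^+,p^-)$ or $(q^+,b^-)$ fits $F-A-B$, contrary to Claim~\ref{nofit}.
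\end{proof}

\begin{claim}\label{chord}
If a cycle $A$ of $F$ has length at least $5$, then its vertices can be divided into a cycle and a nonempty path.
\end{claim}

\begin{proof}
Call an arc $p\to q$ with $p,q\in V(A)$ a \emph{chord} if $q\notin\{p^-,p^+\}$. A chord closes $A[q,p]$ into a cycle and leaves the nonempty path $A[p^+,q^-]$, so it suffices to find one.

Let $x,v,y$ be consecutive vertices of $A$. If $y\to x$, this arc is a chord. Otherwise Claim~\ref{nofit} and Lemma~\ref{fit}(1), applied to $F-A$, give $z\in V(A)\setminus\{v\}$ with $y\to z\to x$. As $|A|\ge5$, only $v$ is next to both $x$ and $y$ on $A$. So one of these two arcs is a chord.
\end{proof}

Let $A$ be a longest cycle of $F$. If $m\ge k+2$, let $P$ be a spanning path of $A$. If $m=k+1$, then $|A|\ge5$ because $n>4(k+1)$, and we divide $V(A)$ into a cycle $A'$ and a path $P$ by Claim~\ref{chord}. In both cases let $P$ run from $x$ to $y$.

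We first show that $y$ has an out-neighbor outside $A$. By strong connectivity, some other cycle $C$ of $F$ sends an arc to $A$. By Claim~\ref{oneway}, no arc goes from $A$ to $C$. Take $c\in V(C)$. By \eqref{two} there is a vertex $w$ with $y\to w\to c$, and necessarily $w\notin V(A)$.

Let $B$ be the cycle of $F$ containing $w$. By Claim~\ref{oneway}, no arc goes from $B$ to $A$. Thus $w^-\not\to x$, and no $z\in V(A)\cup V(B)$ satisfies $w^-\to z\to x$. By Lemma~\ref{fit}(1), the pair $(x,w^-)$ fits $F-A-B$. Inserting the path $P\,B[w,w^-]$, we obtain $m-2$ disjoint cycles that cover exactly the vertices outside $V(A)\setminus V(P)$.

If $m\ge k+2$, this is a partition into $m-2\ge k$ cycles. If $m=k+1$, adding $A'$ gives a partition into $k$ cycles. Both contradict the choice of $m$. Hence $m=k$.
\end{proof}

\section{Related problems}

The coefficient $12$ enters only through Theorem~\ref{pack}, as it does in the original proof. Theorem~\ref{part} needs just $n>4(k+1)$. Its counterpart in \cite{CY} allows $n>3(k+1)$, but the difference plays no role in Theorem~\ref{main}.

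Chiba and Yamashita observed that the bound in Theorem~\ref{main} cannot be lower than $4k-1$. Indeed, replacing each edge of $K_{2k-1,2k-1}$ by two opposite arcs gives a Woodall digraph on $4k-2$ vertices with no $3$-cycle. The argument given here does not close the gap between the two bounds.

\begin{pro}
Does Theorem~\ref{main} hold for all $n\ge4k-1$?
\end{pro}

\end{document}
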